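# Fair Division without Payments: A Short Analysis of the Partial Allocation Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cole, Gkatzelis, and Goel showed that their Partial Allocation mechanism is truthful and gives every bidder at least a $1/e$ fraction of her Proportionally Fair value. We derive this theorem, with arbitrary weights and the exact approximation factor, from a single lemma with a one-line proof. One substitution into the lemma gives truthfulness, and another gives the approximation factor. We complement this by showing that no truthful mechanism can guarantee more than $1/e$, even for additive valuations, improving their bound of $1/2$. We also give a short proof that the mechanism is envy-free for additive valuations.

## 1. Introduction

When divisible resources are shared without money, the designer cannot charge participants for exaggerating their needs. She can, however, withhold part of what they would have received. Cole, Gkatzelis, and Goel [4] turned this observation into the *Partial Allocation* (PA) mechanism. It starts from the *Proportionally Fair* (PF) allocation [8, 9] and shrinks each bundle according to the harm that its owner causes the others.

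Their main theorem says that this penalty is large enough to make honesty a dominant strategy, yet small enough that every bidder keeps a $1/e$ fraction of her bundle. We show that these two claims are instances of the same inequality.

### 1.1 Our results

Section 3 contains the whole proof of the main theorem of [4]. For homogeneous valuations and arbitrary positive weights, the PA mechanism is feasible and truthful, and its approximation factor is exactly $(1+1/\psi)^{-\psi}>1/e$. Here $\psi$ is the sum of all weights but the smallest, divided by the smallest.

The idea is to compare the PF allocation with a vector of values that *need not be feasible*. In this vector one bidder keeps her PF value, while the others get a fixed share of what they would have had without her. The one-line argument that PF maximizes the product of the values applies to this vector too, and the resulting inequality is the approximation bound. With a single item the vector coincides with the PF values, so the bound is tight.

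The proof in [4] uses the product-maximizing property for truthfulness. For the approximation it passes to proportional changes, bounds their sum, and solves a separate constrained maximization problem by induction, differentiation, and rational approximation. The simplest version of that proof known to us replaces the last step by the weighted AM–GM inequality. That version still needs two estimates on products, one over all the bidders and one over all but one. We need only the first, and we prove it rather than assume it. The saving lies in the approximation half, as the truthfulness argument is that of [4].

Sections 4 and 5 are not needed for the main theorem. Section 4 shows that $1/e$ is optimal, which closes the gap left open in [4] when the number of bidders is unbounded. Section 5 replaces the graph-based envy-freeness proof of [4] by a single exchange argument.

### 1.2 Related Work

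The closest work is [4], to which the mechanism, its reading as a VCG mechanism, and the tight example are due. Abebe et al. [1] use the mechanism for one-sided matching and refer to [4] for its analysis. Bei et al. [2] study it in cake cutting, and Cheung [3] averages weighted versions of it to approximate the social welfare of two bidders. We know of no earlier improvement of the $1/2$ impossibility bound.

Our ingredients are classical. Enclosing the feasible values in a simplex on which the same point still maximizes the product goes back to Nash [9]. The use of $t\le e^{t-1}$ is Pólya's proof of AM–GM; see [10, Chapter 2]. Scaling a coalition's values by its share of the total weight is the usual way to show that PF outcomes lie in the core; see, for example, [5]. After taking logarithms, the $1/e$ bound is an analogue of the fact that VCG payments do not exceed Walrasian payments [6].

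Section 4 iterates a deviation from [4], in which a bidder's value for one of many identical items is raised. We choose the items by a Pólya-type urn, and we use the standard symmetrization of mechanisms [7].

## 2. Preliminaries

There are $n\ge2$ bidders and finitely many divisible items, each in unit supply. An allocation $x$ gives bidder $k$ a bundle $x_k=(x_{kg})_g\geq 0$. It is *feasible* if $\sum_k x_{kg}\le1$ for each item $g$. Bidder $k$ has a public weight $b_k>0$ and a private valuation $v_k\ge0$ on bundles, and we abbreviate $v_k(x_k)$ to $v_k(x)$. Valuations are homogeneous of degree one, meaning that $v_k(tx_k)=t\,v_k(x_k)$. We write

$$B=\sum_k b_k,\qquad \psi=\frac{B}{\min_k b_k}-1,\qquad W(x)=\prod_k v_k(x)^{b_k},\qquad W_{-i}(x)=\prod_{k\ne i}v_k(x)^{b_k}.$$

A feasible allocation $x^*$ with positive values is *Proportionally Fair* if

$$\sum_k b_k\,\frac{v_k(x)}{v_k(x^*)}\;\le\;B\qquad\text{for every feasible }x. \tag{1}$$

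This is the definition in [4]. As there, the mechanism presupposes that the PF allocations it calls for exist. They do whenever the valuations are continuous, concave, and nonzero (see the Appendix), but Section 3 does not use concavity.

A mechanism is *truthful* if no bidder can gain by misreporting, whatever the others report. Its *approximation factor* on a class of instances is the infimum, over those instances and their bidders $i$, of the value that $i$ receives divided by $v_i(x^*)$.

## 3. The Partial Allocation Mechanism

Given the reported valuations, the mechanism of [4] runs as follows.

1. Find a PF allocation $x^*$.
2. For each bidder $i$, find a PF allocation $y^i$ of the instance without $i$.
3. Give bidder $i$ the bundle $f_i\,x_i^*$, where $f_i=\big(W_{-i}(x^*)/W_{-i}(y^i)\big)^{1/b_i}$.

Call a vector $u\in\mathbb R^n_{\ge0}$ *affordable* if $\sum_k b_k u_k/v_k(x^*)\le B$. By (1), the values of any feasible allocation form an affordable vector. An affordable vector, however, need not come from an allocation.

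**Lemma 3.1.** *Every affordable vector $u$ satisfies $\prod_k u_k^{b_k}\le W(x^*)$, with equality only if $u_k=v_k(x^*)$ for all $k$.*

*Proof.* Since $t\le e^{t-1}$, with equality only at $t=1$,

$$\prod_k\Big(\frac{u_k}{v_k(x^*)}\Big)^{b_k}\;\le\;\exp\Big(\sum_k \frac{b_ku_k}{v_k(x^*)}-B\Big)\;\le\;1.\qquad\square$$

In particular $x^*$ maximizes $W$, and the PF values are unique. Likewise $y^i$ maximizes $W_{-i}$. Hence $f_i\le1$, and the output of the mechanism is feasible.

### 3.1 Truthfulness

We first substitute the outcome of a lie into the lemma.

**Theorem 3.2** ([4]). *No bidder gains by misreporting to the PA mechanism.*

*Proof.* Define $W$ and $x^*$ using the true valuation of bidder $i$ and the reports of the others. If her report leads Step 1 to choose $x$, then by homogeneity her true final value is

$$\Big(\frac{W_{-i}(x)}{W_{-i}(y^i)}\Big)^{1/b_i}v_i(x)=\Big(\frac{W(x)}{W_{-i}(y^i)}\Big)^{1/b_i}.$$

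The denominator does not depend on her report. By Lemma 3.1 the numerator is largest at $x=x^*$, which she obtains by telling the truth. $\square$

### 3.2 Approximation

We next substitute a vector that combines $x^*$ and $y^i$.

**Theorem 3.3** ([4]). *On the instances with a given $\psi$, the PA mechanism has approximation factor exactly $(1+1/\psi)^{-\psi}$. In particular, every bidder receives more than a $1/e$ fraction of her PF value.*

*Proof.* Bidder $i$ receives the fraction $f_i$ of her PF value. Put $\alpha=1-b_i/B$, and let

$$u_i=v_i(x^*),\qquad u_k=\alpha\,v_k(y^i)\quad\text{for }k\ne i.$$

By (1) applied to $y^i$, we have $\sum_k b_ku_k/v_k(x^*)\le b_i+\alpha B=B$. So $u$ is affordable. After cancelling $v_i(x^*)^{b_i}$, Lemma 3.1 reads $\alpha^{B-b_i}\,W_{-i}(y^i)\le W_{-i}(x^*)$, that is,

$$f_i\;\ge\;\Big(1+\frac1{\psi_i}\Big)^{-\psi_i},\qquad\text{where }\psi_i=\frac{B}{b_i}-1. \tag{2}$$

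The lower bound follows, because $\max_i\psi_i=\psi$ and $(1+1/t)^t$ increases to $e$.

For tightness, take a single item and $v_k(x)=x_k$. The shares $x_k^*=b_k/B$ satisfy (1), and likewise $y^i_k=b_k/(B-b_i)$. Then $u_k=v_k(x^*)$ for all $k$, so (2) is an equality for every $i$. $\square$

This completes the proof of the main theorem.

### 3.3 Extension to General Homogeneous Valuations

Homogeneity served only to turn a fraction of a bundle into the same fraction of its value. Suppose instead that $v_i(tx_i)=\gamma_i(t)v_i(x_i)$ for a known increasing bijection $\gamma_i$ of $[0,1]$, such as $t^d$. Following [4], give bidder $i$ the bundle $\gamma_i^{-1}(f_i)\,x_i^*$. The proofs of feasibility, truthfulness, and (2) are unchanged.

One can also run the mechanism with maximizers of $W$ and $W_{-i}$, which [4] treats as interchangeable with PF allocations. Feasibility and truthfulness use nothing more. Inequality (2) holds whenever (1) has a solution, since Lemma 3.1 then shows that every maximizer of $W$ is PF.

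This last condition, which the proof in [4] also uses, cannot be dropped. With unit weights, $v_1=x_{11}$, and the non-concave $v_2=\max\{3x_{21},x_{22}\}$, the maximizer of $W$ gives item $k$ to bidder $k$, and $f_1=1/3<1/e$.

## 4. A Matching Negative Result

From now on all weights equal 1 and valuations are additive, so $v_k(x)=\sum_g v_{kg}x_{kg}$. We identify a valuation with its vector of coefficients. Condition (1) says that $x^*$ maximizes the linear function $\sum_k v_k(x)/v_k(x^*)$, which gives the following property.

> **(P)** Each item $g$ that somebody values is fully allocated by $x^*$, and only to bidders $k$ who maximize $v_{kg}/v_k(x^*)$.

We need one consequence of (P), whose proof is in the Appendix.

**Lemma 4.1.** *Suppose that a feasible allocation gives every bidder value at least $c$, and gives portions of each item only to bidders who value that item most. Then every PF value is at least $c$.*

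In the construction below, a bidder raises her value for one item at a time. Truthfulness forces her utility to grow by a factor of about $1+1/K$ at each of $K$ steps. Each step also places her in a crowd of similar bidders, and this keeps her utility from rising much above 1.

**Theorem 4.2.** *No truthful mechanism has an approximation factor greater than $1/e$ on the class of additive instances with equal weights.*

*Proof.* Let a truthful mechanism have factor $\rho$. Averaging it over all relabelings of the bidders preserves feasibility, truthfulness, and the guarantee, by linearity. So we may assume that permuting the reports permutes the bundles.

*Construction.* Fix an integer $K\ge1$ and $\epsilon\in(0,1)$. Let $n_0=1$, and for $s=1,\dots,K$ in turn choose integers

$$P_s\ge \frac{2K(n_0+\dots+n_{s-1})^2}{\epsilon},\qquad n_s\ge\frac{P_1+\dots+P_s}{\epsilon}.$$

Let $n=n_0+\dots+n_K$, and choose an integer $L\ge2(nK)^2/\epsilon$. The items form disjoint *pools* of $L$ items each, with $P_s$ pools of *level* $s$. Write $\pi_C$ for the uniform probability vector on a pool $C$, and $\delta_g$ for the unit vector of an item $g$.

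We define a random sequence of valuations $v^0,\dots,v^K$. Choose one pool $C_s$ of each level, uniformly and independently. For $t=0,\dots,K$ put

$$w^t=\frac1K\Big(\sum_{s\le t}\delta_{g_s}+\sum_{s>t}\pi_{C_s}\Big),\qquad v^t=w^t+\frac1K\sum_{s\le t}\pi_{C_s},$$

where, for $t<K$, the next item $g_{t+1}$ is drawn from the probability vector $w^t$. Thus $v^{t+1}=v^t+\delta_{g_{t+1}}/K$. For a bidder with valuation $v^t$, we call $g_1,\dots,g_t$ her *favorites* and $C_{t+1},\dots,C_K$ her *active pools*.

For each $t\ge1$ there are $n_t$ bidders who report independent copies of $v^t$. One further bidder, numbered 0, draws an independent copy of the whole sequence. Let $X^t$ be her bundle when she reports her $v^t$, and put

$$U_t=\mathbb E[v^t\cdot X^t],\qquad A_t=\mathbb E[w^t\cdot X^t]\le1.$$

*Crowding.* We have $U_0=A_0$. For $t\ge1$, bidder 0 is one of $n_t+1$ bidders whose reports are independent copies of $v^t$. By symmetry, her expected share of any fixed item is at most $1/(n_t+1)$. The vector $v^t-w^t$ has entries at most $1/(KL)$ and vanishes on levels above $t$. Therefore

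$$U_t-A_t\le\frac{P_1+\dots+P_t}{K(n_t+1)}\le\epsilon. \tag{3}$$

*Growth.* With true valuation $v^{t+1}$, bidder 0 could report $v^t$. Condition on the other reports, her pools, and $g_1,\dots,g_t$. Then $X^t$ is fixed and $g_{t+1}$ has distribution $w^t$. So truthfulness gives

$$U_{t+1}\ge\mathbb E[v^{t+1}\cdot X^t]=U_t+\frac{A_t}{K}. \tag{4}$$

By (3) and (4), $U_{t+1}-\epsilon\ge(1+1/K)(U_t-\epsilon)$. Since $U_K-\epsilon\le A_K\le1$, we obtain

$$U_0\le\epsilon+(1+1/K)^{-K}. \tag{5}$$

*The starting value.* Let bidder 0 report $v^0$. Only $n_0+\dots+n_{s-1}$ bidders have an active pool of level $s$. By a union bound, some two bidders share an active pool with probability at most $\epsilon/2$. By symmetry within pools, a favorite equals any given item with probability at most $1/L$. So some two bidders share a favorite with probability at most $(nK)^2/L\le\epsilon/2$.

Suppose that neither event occurs. Give each bidder her favorites, together with those items of her active pools that are nobody's favorite. A bidder values her favorites at $1/K$ or more, the other items of her pools at $1/(KL)$, and all remaining items at 0. Hence each assigned item goes to a bidder who values it most.

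Each bidder receives the whole support of her vector $w^t$, except for at most $nK$ items of mass $1/(KL)$ each. Her value is thus at least $1-n/L\ge1-\epsilon$. By Lemma 4.1 the same bound holds for the PF value of bidder 0. Taking expectations,

$$U_0\ge\rho(1-\epsilon)^2.$$

Combine this with (5), and let $\epsilon\to0$ and then $K\to\infty$. This gives $\rho\le1/e$. $\square$

A single step of this argument recovers the bound of [4] for each fixed $n$. Take $K=P_1=1$ and $n_1=n-1$. Then (4) and the first inequality of (3) give $2U_0\le U_1\le1+1/n$. Only bidder 0 has an active pool, so $U_0\ge\rho(1-o(1))$ as $L\to\infty$. Hence $\rho\le(n+1)/(2n)$.

## 5. Envy-Freeness

The proof in [4] builds an acyclic graph of transfers, shows that nobody loses when a bidder leaves, and reroutes items along the graph. We avoid these steps by merging the two bidders in question into one who values items at their PF prices.

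**Theorem 5.1** ([4]). *With additive valuations and equal weights, no bidder prefers another bidder's PA bundle to her own.*

*Proof.* Scale the valuations so that $v_k(x^*)=1$ for all $k$. Let $p_g=\max_kv_{kg}$ be the *price* of item $g$, and drop the items of price 0. Regard the pieces into which $x^*$ cuts the items as separate items, and let $M_k$ be the set of pieces given to bidder $k$. We have $v_k\le p$ everywhere. By (P), the sets $M_k$ cover all the items, $v_k=p$ on $M_k$, and $p(M_k)=1$.

Write $D_k=\max W_{-k}$, so that $f_k=1/D_k$. Fix $i\ne j$ and let $a=v_i(M_j)\le1$. We must show that $f_i\ge af_j$, that is, $D_j\ge aD_i$.

Replace $i$ and $j$ by a single bidder 0 with valuation $p$, and let $D$ be the largest product of values in this instance. Then $D\ge D_i$, because $p\ge v_j$. Among the allocations attaining $D$, choose $z$ to maximize the total price of what the bidders $k\ne0$ hold from their own sets $M_k$. The allocation $z$ is PF (see the Appendix). Applying (1) to the allocation that gives everything to bidder 0 yields $n/p(z_0)\le n-1$, so $p(z_0)>1$.

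Suppose that bidder 0 holds part of $M_k$ for some $k\ne i,j$.

- If $k$ holds something outside $M_k$, let her trade a little of it to bidder 0 for a part of $M_k$ of equal price. Neither loses, and $k$ now holds more of $M_k$.
- Otherwise $v_k(z)\le1<p(z_0)$, and moving a small part of $M_k$ from bidder 0 to bidder $k$ increases the product.

Both cases contradict the choice of $z$. So $z_0$ lies within $M_i\cup M_j$, and

$$p(z_0)-v_i(z_0)\le p(M_j)-v_i(M_j)=1-a\le(1-a)\,p(z_0).$$

Thus $v_i(z_0)\ge a\,p(z_0)$. Handing $z_0$ to bidder $i$ shows that $D_j\ge aD\ge aD_i$. $\square$

## 6. Conclusion and Open Problems

The PF values maximize the product over all affordable vectors, and this fact alone makes the PA mechanism feasible, truthful, and a $1/e$ approximation. By Theorem 4.2, no truthful mechanism guarantees a larger constant.

Our negative result needs many bidders. It leaves open the best factor for a fixed $n$, which for two additive bidders of equal weight lies between $1/2$ and $3/4$. It also invokes the guarantee for only one bidder, so it does not settle the question, raised in [4], of how well a truthful mechanism can approximate the geometric mean of the values.

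## Appendix: Omitted Proofs

*Existence of PF allocations.* Let the valuations be continuous, concave, and nonzero. By compactness $W$ has a maximizer, and we show that every maximizer $x$ is PF. We have $W(x)>0$, since each bidder could be given a $1/n$ fraction of a bundle that she values. For a feasible $z$, put $r_k=v_k(z)/v_k(x)$. For $0<t<1$, concavity gives

$$\sum_k b_k\ln\big(1+t(r_k-1)\big)\le\ln\frac{W((1-t)x+tz)}{W(x)}\le0.$$

Dividing by $t$ and letting $t\to0$ yields $\sum_kb_k(r_k-1)\le0$, which is (1). $\square$

*Proof of Lemma 4.1.* Let $z$ be the given allocation and let $h_g=\max_kv_{kg}$. Let $\mu$ be the smallest PF value, and let $S$ be the set of bidders who have it. Let $G$ be the set of items with $h_g>0$ of which $z$ gives a portion to a member of $S$.

For $g\in G$, the largest ratio $v_{kg}/v_k(x^*)$ equals $h_g/\mu$. It is attained only by bidders $k\in S$ with $v_{kg}=h_g$. By (P), the allocation $x^*$ gives all of $g$ to such bidders. Therefore

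$$|S|\,\mu\;\ge\;\sum_{g\in G}h_g\;\ge\;\sum_{k\in S}v_k(z)\;\ge\;|S|\,c.\qquad\square$$
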